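\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\C}{\mathcal C}
\newcommand{\Lv}{\mathcal L}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}

\begin{document}

\title[Uniform Stein neighborhood bases]{Uniform Stein Neighborhood Bases at Hyperbolic Complex Points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that a compact real $n$-manifold of class $\C^2$ in a complex $n$-manifold, with only hyperbolic complex points, has a regular basis of strictly pseudoconvex Stein tubes of uniform thickness. For $p>1$, a plurisubharmonic function comparable to the $p$-th power of the distance exists exactly when Bishop's invariant satisfies $\alpha<\cos\frac{\pi}{2p}$ at all complex points. For surfaces, the best ratio of the outer to the inner radius of the tubes is $(1-\max\alpha^2)^{-1/2}$, up to a factor of $10$.
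\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a complex manifold of dimension $n\ge2$ with a Hermitian metric, and let $S\subset X$ be a compact real submanifold without boundary, of dimension $n$ and class $\C^2$. We write $d$ for the distance to $S$ and put $T_\epsilon=\{d<\epsilon\}$. A nondegenerate complex point of $S$ has a Bishop invariant $\alpha\in[0,\infty]$, recalled in Section 2. The point is hyperbolic if $\alpha<1$ and elliptic if $\alpha>1$.

The discs found by Bishop \cite{Bis} at elliptic points rule out small Stein neighborhoods. At hyperbolic points, surfaces are locally polynomially convex by Forstneri\v c and Stout \cite{FoS}. This yields Stein neighborhoods, but controls neither their topology nor their shape. We want to control both.

\begin{defn}
A basis $\{\Omega_\epsilon\}_{0<\epsilon<\epsilon_0}$ of open neighborhoods of $S$ is \emph{regular} \cite{For} if $\Omega_\epsilon=\bigcup_{s<\epsilon}\Omega_s$, $\overline\Omega_\epsilon=\bigcap_{s>\epsilon}\Omega_s$, and $S$ is a strong deformation retract of each $\Omega_\epsilon$. It is \emph{tubular} if the normal exponential map identifies each $\Omega_\epsilon$ with a bundle of star-shaped discs over $S$. It is \emph{uniform, with ratio $\Lambda$}, if
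\begin{equation}\label{ratio}
T_\epsilon\subset\Omega_\epsilon\subset T_{\Lambda\epsilon}.
\end{equation}
\end{defn}

Following Chirka \cite{Chi}, we call $S$ \emph{uniformly $H$-convex} if, for some $\Lambda$, Stein open sets satisfying \eqref{ratio} exist for a sequence $\epsilon\to0$. This condition comes from the $\bar\pa$-method in holomorphic approximation of H\"ormander and Wermer \cite{HoW}.

Forstneri\v c \cite{For} constructed regular Stein bases for surfaces whose complex points all have the form $w=\bar z^2$, and raised the question for general hyperbolic points. Slapar \cite{Sla} treated smooth surfaces whose hyperbolic points are flat, which means that near them the surface lies in a real hyperplane in suitable holomorphic coordinates. Star\v ci\v c \cite{Sta} also allowed certain double points. Hyperbolic points need not be flat \cite{MoW}. Moreover, the bases in \cite{Sla} are not uniform, since their defining functions vanish to different orders in the two normal directions at a complex point. For $n>2$, Alagandala \cite{Ala} proved local polynomial convexity under a flatness hypothesis. Slapar and Strle \cite{SlS} recently found a four-sphere in $\CC^4$ with a tubular Stein basis, all of whose complex points are exactly of the form $\{w=\bar z^2\}\times\RR^2$.

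Our first theorem gives uniform bases in every dimension, without flatness, and has a converse.

\begin{thm}\label{main}
Let all complex points of $S$ be nondegenerate. The following are equivalent.
\begin{enumerate}
\item[(a)] All complex points of $S$ are hyperbolic.
\item[(b)] $S$ has a regular, tubular and uniform basis of Stein neighborhoods with smooth strictly pseudoconvex boundaries.
\item[(c)] $S$ is uniformly $H$-convex.
\end{enumerate}
\end{thm}

The neighborhoods are sublevel sets of one plurisubharmonic function, and we determine its possible orders of vanishing.

\begin{thm}\label{exponent}
Let all complex points of $S$ be nondegenerate, and let $p>1$. A plurisubharmonic function $\psi$ with $C^{-1}d^p\le\psi\le Cd^p$ for some $C$ exists in a neighborhood of $S$ if and only if
$$\alpha<\cos\frac{\pi}{2p}$$
at every complex point. In this case $\psi$ can be chosen $\C^\infty$, strictly plurisubharmonic and without critical points off $S$, and such that the sets $\{\psi<\epsilon^p\}$ form a basis as in Theorem \ref{main}(b).
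\end{thm}

For example, $d^2$ is comparable to a plurisubharmonic function exactly when $\alpha<1/\sqrt2$ everywhere. For surfaces we also find how fast the ratio must grow as a complex point becomes parabolic.

\begin{thm}\label{thickness}
Let $n=2$, let all complex points of $S$ be hyperbolic, and let $\alpha_S$ be the largest of their invariants ($\alpha_S=0$ if there are none). The basis in Theorem \ref{main}(b) can be chosen with ratio $\Lambda=10(1-\alpha_S^2)^{-1/2}$. No Stein basis has ratio less than $(1-\alpha_S^2)^{-1/2}$.
\end{thm}

We do not determine the exact best ratio. Nondegeneracy cannot simply be dropped from the converse statements: the surfaces $w=\bar z^3$ and $w=|z|^4$ have the same $2$-jet, but $|w-\bar z^3|$ is plurisubharmonic, while the second surface bounds small discs. Corollary \ref{stable} gives a characterization, in terms of stability, that needs no hypothesis on the complex points.

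\section{Local structure at complex points}
A point $P\in S$ is \emph{complex} if $H_P=T_PS\cap iT_PS\neq0$, and \emph{totally real} otherwise. The complex linear forms that vanish on $T_PS$ form a space of the same dimension as $H_P$. A \emph{test pair} at $P$ consists of a complex line $\ell\subset H_P$ and a holomorphic germ $w$ whose differential at $P$ is a nonzero form of this kind. Then $P$ is a critical point of $w|_S$, so the quadratic Taylor term of $w|_S$ is well defined. In a linear coordinate $z$ on $\ell$, its restriction to $\ell$ is
\begin{equation}\label{ab}
az\bar z+b\bar z^2+cz^2 .
\end{equation}
The numbers $a,b$ depend on $w$ only through its differential at $P$, and they do so linearly. We call $P$ \emph{nondegenerate} if $\dim_\CC H_P=1$ and $(a,b)\ne(0,0)$. Its invariant, normalized as in \cite{Sla}, is then $\alpha=|a|/(2|b|)$. A nondegenerate point is \emph{hyperbolic}, \emph{parabolic} or \emph{elliptic} if $\alpha<1$, $\alpha=1$ or $\alpha>1$, respectively. The set of complex points is compact, and $\alpha$ is continuous on its nondegenerate part.

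At a nondegenerate point we choose centered holomorphic coordinates $Z=(z,w,\omega)\in\CC\times\CC\times\CC^{n-2}$, with $z=x+iy$ and $\omega'=\RE\omega$, in which $S$ is given by
\begin{equation}\label{graph}
w=f(z,\omega'),\qquad \IM\omega=g(z,\omega').
\end{equation}
Here $f,g$ are $\C^2$ and vanish at $0$ together with their first derivatives. Multiplying $z$ and $w$ by constants and adding a multiple of $z^2$ to $w$, we arrange that
\begin{equation}\label{q}
f(z,0)=q(z)+o(|z|^2),\qquad q(z)=y^2-\kappa x^2,\qquad \kappa=\frac{1-\alpha}{1+\alpha}\in[-1,1].
\end{equation}
If $\alpha>0$, then $q$ is not harmonic, so $g(z,0)=q(z)\gamma_1+\IM(z^2\gamma_2)+o(|z|^2)$ with $\gamma_1\in\RR^{n-2}$ and $\gamma_2\in\CC^{n-2}$. Replacing $\omega$ by $\omega-iw\gamma_1-z^2\gamma_2$, we also get
\begin{equation}\label{g0}
g(z,0)=o(|z|^2)\qquad\text{if }\alpha>0.
\end{equation}
At a hyperbolic point we write
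$$\alpha=\cos\theta,\qquad 0<\theta\le\pi/2,\qquad \beta=\tan(\theta/2)\in(0,1].$$
Then $\kappa=\beta^2$, and $q$ vanishes on the rays $\arg z=\pm\theta/2$. As a local defining map of $S$ we use
\begin{equation}\label{rho}
\rho=(u,v,t)\in\RR^n,\qquad u+iv=w-f,\qquad t=\IM\omega-g.
\end{equation}

We write $A\lesssim B$ for $A\le CB$ with a constant $C$, and $A\asymp B$ if also $B\lesssim A$. For $\xi=(\xi_z,\xi_w,\xi_\omega)\in\CC^n$, let $\pa F=\sum F_{Z_j}\xi_j$ and let $\Lv F=\sum F_{Z_j\bar Z_k}\xi_j\bar\xi_k$ be the Levi form. The vector $\xi$ is suppressed in this notation. For real functions $g_j$ we have
\begin{equation}\label{chain}
\Lv\bigl(F(g_1,\dots,g_m)\bigr)=\sum F_{jk}\,\pa g_j\,\overline{\pa g_k}+\sum F_j\,\Lv g_j .
\end{equation}
For $p>1$, the real Hessian of $|\cdot|^p$ is at least $c_p|\cdot|^{p-2}$ away from $0$, where $c_p=p\min(1,p-1)$.

Near any point of $S$, and off $S$, we measure vectors by
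$$\|\xi\|^2=\frac{|\xi|^2}{|\rho|}+\frac{|\pa\rho|^2}{|\rho|^2},$$
where $\rho$ is a local $\C^2$ defining map with values in $\RR^n$. Two such maps differ by multiplication with an invertible $\C^1$ matrix. Hence the choices change $\|\xi\|$ only by a bounded factor. Note that $|\rho|\asymp d$.

For small $\epsilon$, the normal exponential map is a $\C^1$ diffeomorphism of the bundle of normal $\epsilon$-balls onto $T_\epsilon$. Let $V$ be the image of the fiberwise Euler field. Then $|V|=d$, and Taylor's formula along normal geodesics gives $V\rho=\rho+O(d^2)$.

\section{Local construction at hyperbolic complex points}
We look for local functions with the following estimates. They are strong enough to survive a partition of unity, even along a set of nonisolated complex points.

\begin{defn}
Let $p>1$. A $\C^2$ function $\psi$, defined off $S$ near $P\in S$, is \emph{$p$-admissible} at $P$ if near $P$
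\begin{equation}\label{adm}
\psi\asymp d^p,\qquad |\pa\psi|\lesssim d^p\|\xi\|,\qquad \Lv\psi\gtrsim d^p\|\xi\|^2,\qquad V\psi\gtrsim d^p .
\end{equation}
\end{defn}

Throughout this section $P$ is a fixed hyperbolic point.

\subsection{The quadratic case}
Let $\gamma=g_{z\bar z}(0)$. We first replace $S$ by the quadric $Q=\{w=q(z),\ \IM\omega=|z|^2\gamma\}$. In this subsection, therefore,
$$w=s+iv,\qquad u=s-q(z),\qquad t=\IM\omega-|z|^2\gamma .$$
A function $F(z,\rho)$ is \emph{homogeneous of order $p$} if $F(\lambda z,\lambda^2\rho)=\lambda^{2p}F(z,\rho)$ for all $\lambda>0$.

\begin{defn}
A \emph{model function of order $p$} is a $\C^2$ function $F(z,\rho)$ on $\CC\times(\RR^n\setminus\{0\})$, homogeneous of order $p$, such that on $\{|\rho|=1\}$
\begin{enumerate}
\item[(M1)] $F$ and its first and second derivatives in $(z,\rho)$ are bounded,
\item[(M2)] $F\gtrsim1$ and $\rho\cdot F_\rho\gtrsim1$,
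\item[(M3)] as a function on $\CC^n\setminus Q$, it satisfies $\Lv F\gtrsim|\xi_z|^2+|\pa\rho|^2$.
\end{enumerate}
\end{defn}

The symbol $\Delta$ denotes the Laplacian in $z$ \emph{with $s$ held fixed}. Thus
\begin{equation}\label{lap}
\Delta|u|^p=p|u|^{p-2}\bigl((p-1)|\nabla q|^2-u\Delta q\bigr),
\end{equation}
where $|\nabla q|\asymp|z|$ and $\Delta q\ge0$. We put $Y=(1+|z|^2)^{1/2}|\xi_z|$, and fix a function $\chi\in\C_c^\infty(\CC)$ with $\chi\ge0$ and $\chi=|z|^2$ near $0$.

We use a homogeneous version of the standard regularized maximum \cite[Ch.~I, \S5]{Dem}. For $A,B>0$, let $m(A,B)$ be the average of $\max(A,\lambda B)$ against a smooth probability density in $\lambda$ with mean $1$ and support in $[\frac12,\frac32]$. Then $m$ is smooth, convex and homogeneous of degree one. It equals $\max(A,B)$ if $A\ge2B$ or $B\ge2A$. Its derivatives satisfy $m_A,m_B\ge0$ and $m_A+m_B\ge\frac12$, and by convexity
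\begin{equation}\label{max}
\Delta m(A,B)\ge m_A\Delta A+m_B\Delta B .
\end{equation}

The critical exponent appears in the next lemma. Its proof uses the two-sheeted cover that unfolds a hyperbolic quadric into two totally real planes. This device appears in \cite{FoS} and in \cite[\S5]{Sla}, where it is attributed to Burns.

\begin{lem}\label{slice}
Let $p>\pi/(2\theta)$. There is a positive $\C^2$ function $G(z,u)$ on $\CC\times(\RR\setminus\{0\})$, homogeneous of order $p$, such that $uG_u>0$, $\Delta G>0$, and $G=|u|^p$ when $|z|^2/|u|$ is large.
\end{lem}

\begin{proof}
After a dilation of $z$ we may assume that $q$ equals
$$q_\theta(z)=\frac{y^2}{4\sin^2(\theta/2)}-\frac{x^2}{4\cos^2(\theta/2)} .$$
By \eqref{lap}, $\Delta|u|^p>0$ when $u<0$ and $z\ne0$. For $R$ large, this also holds when $u>0$ outside the set $K=\{u>0,\ |z|^2\le Ru\}$. For $\theta'<\theta$, the form $q_{\theta'}-q_\theta$ is positive definite, and it tends to $0$ as $\theta'\to\theta$. We fix $\theta'<\theta$ so close to $\theta$ that $k=\pi/\theta'$ satisfies $2<k<2p$ and
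$$K\subset D:=\{s>q_{\theta'}(z)\}=\{u>q_{\theta'}(z)-q_\theta(z)\}.$$

The roots of $\mu^2-z\mu-s=0$ have a real product. We can therefore write them as $a_1e^{i\vartheta}$ and $a_2e^{-i\vartheta}$, with $a_j\in\RR$ and $|\vartheta|\le\pi/2$. From $x=(a_1+a_2)\cos\vartheta$, $y=(a_1-a_2)\sin\vartheta$ and $s=-a_1a_2$ we get
$$4(s-q_{\theta'})=\Bigl(\sin^2\frac{\theta'}2-\sin^2\vartheta\Bigr)\left(\frac{(a_1-a_2)^2}{\sin^2(\theta'/2)}+\frac{(a_1+a_2)^2}{\cos^2(\theta'/2)}\right).$$
So $D$ is the set where $|\vartheta|<\theta'/2$ and $(a_1,a_2)\ne0$. On $D$ let
$$\nu_1=|a_1|e^{i\vartheta},\qquad\nu_2=|a_2|e^{-i\vartheta},\qquad W=\nu_1^k+\nu_2^k,\qquad h=\RE W.$$
The function $h=(|a_1|^k+|a_2|^k)\cos k\vartheta$ is positive, is homogeneous of order $k/2$, and tends to $0$ at the boundary of $D$. Where $s\ne0$, $W$ is a symmetric holomorphic function of the roots, hence locally holomorphic in $(z,s)$. Near a point of $D$ with $s=0$, we label the roots so that $\nu_1\ne0$. Then $\nu_1$ is holomorphic in $(z,s)$ and $W=\nu_1^k+|s|^k\nu_1^{-k}$. Since $k>2$, it follows that $h$ is $\C^2$ on $D$, and $\Delta h=0$.

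We claim that $h_s>0$ on $D$, and that $W_z\ne0$ for $z\neq0$. First let $s\le0$. As $W$ is even in $z$, we may assume $\nu_1+\nu_2=z$ and $\nu_1\nu_2=-s$. With $\nu(\lambda)=\lambda\nu_1+(1-\lambda)\nu_2$, differentiation gives
$$W_s=k(k-1)\int_0^1\nu(\lambda)^{k-2}\,d\lambda,\qquad W_z=k^2\int_0^1\nu(\lambda)^{k-1}\,d\lambda .$$
Both have positive real part, because $|\arg\nu(\lambda)|<\pi/(2k)$. For $s>0$ we may assume $\nu_1-\nu_2=z$ and $\nu_1\nu_2=s$. Then
$$W_s=k\,\frac{\nu_1^{k-1}+\nu_2^{k-1}}{\nu_1+\nu_2},\qquad W_z=k\,\frac{\nu_1^k-\nu_2^k}{\nu_1+\nu_2}.$$
Here $|\arg W_s|\le(k-1)|\vartheta|+|\vartheta|<\pi/2$, and $W_z=0$ only if $\nu_1=\nu_2$, that is, if $z=0$. This proves the claim.

Since $2p/k>1$, the function $h^{2p/k}$ has positive Laplacian for $z\ne0$, and positive $u$-derivative. Choose $C$ with $Ch^{2p/k}>2u^p$ on $K$. Let $G_0=m(Ch^{2p/k},u^p)$ on $D$, and $G_0=|u|^p$ on the rest of $\{u\ne0\}$. The two definitions agree near the boundary of $D$ in $\{u>0\}$. We have $u\,(G_0)_u>0$, and \eqref{max} gives $\Delta G_0\ge0$, with strict inequality for $z\neq0$. Finally put
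$$G=G_0+\delta|u|^p\chi\bigl(z/\sqrt{|u|}\bigr).$$
On $\{|u|=1\}$, the added term has compact support and has positive Laplacian near $z=0$. So $G$ has the required properties for small $\delta>0$.
\end{proof}

By homogeneity and \eqref{lap}, this function satisfies
\begin{equation}\label{Gest}
G\asymp uG_u\asymp|u|^p,\qquad \Delta G\gtrsim|u|^{p-2}(|z|^2+|u|).
\end{equation}
We now add the other normal variables without changing the exponent.

\begin{lem}\label{model1}
For every $p>\pi/(2\theta)$ there is a model function of order $p$.
\end{lem}

\begin{proof}
For small $\delta>0$, the function $G_1=e^{-u}+\delta\chi(z)$ satisfies
$$G_1\asymp1,\qquad\Delta G_1=e^{-u}(|\nabla q|^2+\Delta q)+\delta\Delta\chi\gtrsim1+|z|^2\qquad\text{for }|u|\le1 .$$
Let $\tau\in\RR^{n-1}$ be a parameter and let $\sigma=(u^2+|\tau|^2)^{1/2}$. For $0<|u|<|\tau|$ define
$$G^*(z,u,\tau)=m\Bigl(G(z,u),\ \delta'|\tau|^pG_1\bigl(z/\sqrt{|\tau|},\,u/|\tau|\bigr)\Bigr).$$
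If $\delta'>0$ is small, then $G^*=G$ where $|u|\ge|\tau|/2$. Where $|u|/|\tau|$ is small, $G^*$ equals the second argument of $m$. Hence $G^*$ extends to a positive homogeneous $\C^2$ function on $\{\sigma>0\}$, equal to $G$ for $|u|\ge|\tau|/2$.

From now on we work on $\{\sigma=1\}$. As $G^*(z,u,\tau)$ is independent of $z$ for large $|z|$, its derivatives up to order two are bounded. The function $G$ enters only where $|u|$ is bounded away from $0$. So \eqref{max} and \eqref{Gest} give $\Delta G^*\ge8c(1+|z|^2)$ for some $c>0$.

With constants $K,A>1$ and $0<\nu<1$, we set
$$\tau=(Av,\ t/A),\qquad r=(\nu^2u^2+|\tau|^2)^{1/2},\qquad F=G^*(z,u,\tau)+Kr^p .$$
The constants $C$ below do not depend on $K,\nu,A$. We have
$$\Lv s=0,\qquad|\pa s|=|\pa v|\le|\pa\tau|/A,\qquad|\Lv\tau|\le C|\xi_z|^2/A .$$
Let $\iota$ be the indicator function of $\{|\tau|>|u|\}$, and express $G^*$ in the variables $(z,s,\tau)$. Its mixed second derivatives in $z$ and $(s,\tau)$ are $O(1+|z|)$. Its derivatives in $(s,\tau)$ alone are bounded. All derivatives involving $\tau$ vanish where $\iota=0$. By \eqref{chain},
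\begin{align*}
\Lv G^*&\ge2cY^2-CY(|\pa s|+\iota|\pa\tau|)-C(|\pa s|+\iota|\pa\tau|)^2-CY^2/A\\
&\ge(c-C/A)Y^2-C(\iota+A^{-2})|\pa\tau|^2,
\end{align*}
after enlarging $C$. Since $\nu\le r\le1$, we also have
$$\Lv(r^p)\ge c_pr^{p-2}|\pa\tau|^2-C(\nu+1/A)Y^2 .$$

Where $\iota=1$ we have $r\ge1/\sqrt2$. So we can first choose $K$, independently of $\nu$ and $A$, such that on this set
$$Kc_pr^{p-2}\ge C+1,\qquad Kpr^p\ge1+|uG^*_u+\tau\cdot G^*_\tau| .$$
Next we choose $\nu$ with $CK\nu<c/4$. Then $Kc_pr^{p-2}-C\iota$ has a positive lower bound on all of $\{\sigma=1\}$, independent of $A$. For large $A$ we obtain $\Lv F\gtrsim Y^2+|\pa\tau|^2$.

With the constants now fixed, $\sigma\asymp|\rho|$ and $|\pa\rho|\lesssim Y+|\pa\tau|$. This gives (M1) and (M3). Finally,
$$\rho\cdot F_\rho=uG_u^*+\tau\cdot G^*_\tau+Kpr^p$$
is at least $1$ where $\iota=1$, and at least $uG_u\gtrsim1$ where $\iota=0$. This gives (M2).
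\end{proof}

The last proof gives no useful bound for the ratio $\Lambda$. For Theorem \ref{thickness} we need a second construction, based on subharmonic functions comparable to $e^{\mp q}$.

\begin{lem}\label{model2}
Let $n=2$. For all sufficiently large $p$ there is a model function $F$ of order $p$ with $(4+4/\beta)^{-p}|\rho|^p\le F\le|\rho|^p$.
\end{lem}

\begin{proof}
Here $q=y^2-\beta^2x^2$. Define odd Lipschitz functions by setting, for positive arguments,
$$h_1(y)=\min\{2y,\ \sqrt\beta\tan(\sqrt\beta\,y)\},\qquad h_2(x)=\max\{2\beta^2x,\ \min(4\beta x,2\sqrt\beta)\}.$$
The tangent is read as $+\infty$ for $\sqrt\beta\,y\ge\pi/2$. Since $\tan1<2$, the equality $h_1=2y>0$ occurs only for $y>1$. Checking each piece, we find $h_1^2-h_1'\ge-\beta$ and $h_2^2+h_2'\ge4\beta$ almost everywhere. Let
$$\phi(z)=\int_0^y(2\lambda-h_1(\lambda))\,d\lambda+\int_0^x(h_2(\lambda)-2\beta^2\lambda)\,d\lambda .$$
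Both integrands are odd, have compact support, and are nonnegative for $\lambda>0$. The two integrals are at most $\pi^2/(4\beta)$ and $1/\beta$. Hence $0\le\phi\le4/\beta$ and $z\cdot\nabla\phi\ge0$. Almost everywhere,
$$|\nabla(\phi-q)|^2+\Delta(\phi-q)=h_1^2-h_1'+h_2^2+h_2'\ge3\beta .$$
Let $\phi_+$ be the convolution of $\phi$ with an even mollifier of small support. Since $\nabla(\phi-q)$ is globally Lipschitz, the last inequality holds for $\phi_+$ with $2\beta$ on the right. Let $\phi_-=\delta\chi$ with small $\delta>0$. Then $B_\pm=\exp(\phi_\pm\mp q)$ and $\phi_\pm$ satisfy
\begin{equation}\label{phi}
0\le\phi_\pm\le4/\beta,\qquad z\cdot\nabla\phi_\pm\ge-1,\qquad\Delta B_\pm\gtrsim(1+|z|^2)B_\pm .
\end{equation}
Moreover, all derivatives of the functions $(z\cdot\nabla)^j\phi_\pm$, $j\ge0$, are bounded.

Put $M=2+4/\beta$. On $\{|v|<\pi/2\}$ define
$$r_\pm=\pm u+\phi_\pm(z)-\log\cos v-M=\log B_\pm-\log\RE e^{\mp w}-M .$$
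Let $b_\pm=\pa\log\RE e^{\mp w}$. Then $|b_\pm|\ge|\xi_w|/2$ and $|\pa r_\pm+b_\pm|=|\pa\log B_\pm|\lesssim Y$. Therefore
$$\Lv r_\pm=\frac{\Lv B_\pm}{B_\pm}-|\pa r_\pm+b_\pm|^2+|b_\pm|^2\ge cY^2-C|\pa r_\pm|\,(Y+|\pa r_\pm|).$$
For a large $N\ge2$ it follows that
$$\Lv r_\pm+N|\pa r_\pm|^2\gtrsim Y^2+|\pa r_\pm|^2\gtrsim Y^2+|\xi_w|^2\gtrsim|\xi_z|^2+|\pa\rho|^2 .$$
Let $\Phi=e^{Nr_+}+e^{Nr_-}$ and $\Sigma=\{\Phi=1\}$. Then $\Lv\Phi\gtrsim|\xi_z|^2+|\pa\rho|^2$ on $\Sigma$. If $|\rho|\le1$, then $r_\pm\le-1-\log\cos1$, and so $\Phi<1$. On $\Sigma$ we have $r_\pm\le0$, so $|u|\le M$ and $\cos v\ge e^{-M}$. In particular, $1\le|\rho|\le M+2$ on $\Sigma$.

The dilations are generated by the field $E=\frac12z\cdot\nabla_z+\rho\cdot\nabla_\rho$, written in the coordinates $(z,\rho)$. From $v\tan v\ge-\log\cos v$ and \eqref{phi} we get $Er_\pm\ge r_\pm+\frac32$. Since $\lambda e^\lambda\ge-1/e$, this gives
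$$E\Phi\ge\tfrac32N-2/e\ge1\qquad\text{on }\Sigma.$$
In the same way $\rho\cdot\Phi_\rho\ge1$ on $\Sigma$. Along a dilation orbit in $\{\rho\ne0\}$, the function $\Phi$ starts below $1$ and tends to infinity at the other end of its domain. So each orbit meets $\Sigma$ exactly once, and transversally. The condition $(z/\sqrt\mu,\rho/\mu)\in\Sigma$ thus defines a smooth function $\mu(z,\rho)$, homogeneous of order one, with
$$|\rho|/(M+2)\le\mu\le|\rho| .$$

On $\Sigma$, all derivatives in $(z,\rho)$ of $\Phi$, $E\Phi$ and $E^2\Phi$ are bounded. Implicit differentiation shows that the first and second derivatives of $\mu$ are bounded on $\Sigma$, that $\rho\cdot\mu_\rho=(\rho\cdot\Phi_\rho)/E\Phi\gtrsim1$ there, and that
$$(E\Phi)\,\Lv\mu=\Lv\Phi-2\RE\bigl(\pa(E\Phi)\,\overline{\pa\mu}\bigr)+(E\Phi+E^2\Phi)|\pa\mu|^2 .$$
Hence $\Lv\mu\ge c(|\xi_z|^2+|\pa\rho|^2)-C|\pa\mu|^2$ on $\Sigma$. For $p>C+1$, the function $F=\mu^p$ satisfies (M1)--(M3) on $\Sigma$, and by homogeneity also on $\{|\rho|=1\}$.
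\end{proof}

\subsection{The general case}
We return to $S$ and its defining map \eqref{rho}. Since the complex points of $S$ need not lie in $\{z=0\}$, the variable $z$ has to be corrected.

\begin{lem}\label{transfer}
Let $F$ be a model function of order $p>1$. There is a $\C^2$ function $\zeta$, defined off $S$ near $P$, such that $\psi=F(\zeta,\rho)$ is $p$-admissible at $P$.
\end{lem}

\begin{proof}
We first restate (M3). Put $l=-(q_{z\bar z},0,\gamma)\in\RR^n$ and
$$\mathcal H(z,\rho;\xi_z,\eta)=(F_{z\bar z}+l\cdot F_\rho)|\xi_z|^2+2\RE\sum F_{z\rho_j}\xi_z\bar\eta_j+\sum F_{\rho_j\rho_k}\eta_j\bar\eta_k .$$
For the quadric, this is $\Lv F$ when $\eta=\pa\rho$. The pairs $(\xi_z,\eta)$ arising in this way are exactly the solutions of $\eta_1-i\eta_2=-q_z(z)\xi_z$. By (M3) and homogeneity,
\begin{equation}\label{H}
\mathcal H\ge c|\rho|^p\Bigl(\frac{|\xi_z|^2}{|\rho|}+\frac{|\eta|^2}{|\rho|^2}\Bigr)\qquad\text{if }\eta_1-i\eta_2=-q_z(z)\xi_z .
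\end{equation}

Now let $\rho$ be the map \eqref{rho}, let $r=|\rho|^{1/2}$, and let $\|\xi\|=1$. Thus $|\xi|\le r$ and $|\pa\rho|\le r^2$. All terms $o(\cdot)$ below refer to $Z\to0$ and are uniform in $\xi$. We have
$$\pa u+i\pa v=\xi_w-\pa f,\qquad \pa t=-\tfrac12(iI+g_{\omega'})\xi_\omega-g_z\xi_z .$$
It follows that
\begin{equation}\label{small}
\xi_w=o(r),\qquad\xi_\omega=o(r),\qquad\Lv\rho=l|\xi_z|^2+o(r^2).
\end{equation}
Solve the equation for $\pa t$ for $\xi_\omega$, and insert the result into $\pa u-i\pa v=-\pa\bar f$. This gives
\begin{equation}\label{Theta}
\pa u-i\pa v=-\Theta\xi_z+o(r^2),\qquad\Theta=(\bar f)_z-(\bar f)_{\omega'}(iI+g_{\omega'})^{-1}g_z .
\end{equation}
The function $\Theta(z,\omega')$ is $\C^1$, and $\Theta(z,0)=q_z(z)+o(|z|)$. As $q$ is a nondegenerate quadratic form, $z\mapsto q_z(z)$ is a real linear bijection of $\CC$. Define $\zeta_0$ by $q_z(\zeta_0)=\Theta$. Then
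$$\zeta_0=z+A\omega'+h(Z),$$
where $A$ is linear and $h$ is a $\C^1$ function that vanishes at $0$ together with its first derivatives.

We smooth $h$ at the scale $r$. Let $\tilde h(Z,\lambda)$ be the convolution of $h$ with a standard mollifier of radius $\lambda>0$. As $(Z,\lambda)\to0$, we have $\tilde h-h=o(\lambda)$, and the first derivatives of $\tilde h$ in $(Z,\lambda)$ are $o(1)$. Its second derivatives are $o(1/\lambda)$, as one sees by placing one derivative on the kernel. Set
$$\zeta=z+A\omega'+\tilde h(Z,r(Z)).$$
The quantities $\pa r$, $\Lv r$ and $Vr$ are $O(r)$, and $|V|=O(r^2)$. Hence \eqref{chain} and \eqref{small} show that
\begin{equation}\label{zeta}
\zeta-\zeta_0,\quad\pa\zeta-\xi_z,\quad\pa\bar\zeta,\quad\Lv\zeta,\quad V\zeta\qquad\text{are all }o(r).
\end{equation}
By \eqref{Theta} and \eqref{zeta}, there is a vector $\eta=\pa\rho+o(r^2)$ with $\eta_1-i\eta_2=-q_z(\zeta)\xi_z$.

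By (M1), a derivative of $F$ of order $j$ in the first variable and order $k$ in $\rho$, with $j+k\le2$, is $O(r^{2p-j-2k})$, uniformly in the first variable. The chain rule, \eqref{small} and \eqref{zeta} now give
\begin{gather*}
\pa\psi=O(r^{2p}),\qquad V\psi=\rho\cdot F_\rho+o(r^{2p}),\\
\Lv\psi=\mathcal H(\zeta,\rho;\xi_z,\eta)+o(r^{2p}).
\end{gather*}
Since $|\xi_z|^2/r^2+|\eta|^2/r^4=1+o(1)$, the estimates \eqref{adm} follow from (M2) and \eqref{H}.
\end{proof}

\section{Stein neighborhoods of real submanifolds}
At a totally real point $P$, the map $\xi\mapsto\pa\rho$ is injective. So $|\xi|\lesssim|\pa\rho|$ near $P$, and the inequality
$$\Lv|\rho|^p\ge c_p|\rho|^{p-2}|\pa\rho|^2-C|\rho|^{p-1}|\xi|^2$$
shows that $|\rho|^p$ is $p$-admissible at $P$ for every $p>1$. It remains to patch the local functions.

\begin{prop}\label{patch}
Let $p>1$, and suppose that there is a $p$-admissible function at every point of $S$. Then $S$ has a function $\psi$ with all the properties in Theorem \ref{exponent}. If the local functions all lie between $a^pd^p$ and $b^pd^p$, with $0<a\le b$, then the basis can be given any ratio $\Lambda>b/a$.
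\end{prop}

\begin{proof}
Cover $S$ by finitely many open sets $U_j\subset X$ on which local functions $\psi_j$ satisfy \eqref{adm}. Choose $\chi_j\in\C_c^\infty(U_j)$ with $\chi_j\ge0$ and $\sum\chi_j=1$ near $S$, and put $\psi=\sum\chi_j\psi_j$. Since $|\xi|\lesssim d^{1/2}\|\xi\|$, we have
$$\Lv\psi=\sum\chi_j\Lv\psi_j+O(d^{p+1/2})\|\xi\|^2,\qquad V\psi=\sum\chi_jV\psi_j+O(d^{p+1}).$$
So $\psi$ satisfies \eqref{adm} on $U\setminus S$ for a thin tube $U$. By approximation in the fine $\C^2$ topology, we make $\psi$ smooth on $U\setminus S$ while changing its derivatives up to order two by $O(d^{p+1})$. This preserves \eqref{adm} on a thinner tube. After multiplying $\psi$ by a constant and shrinking $U$, we have $\Lambda^{-p}d^p\le\psi\le d^p$, with $\Lambda$ as claimed.

Extend $\psi$ by $0$ on $S$. It is continuous, and it is strictly plurisubharmonic off $S$. The submean inequality is trivial at points of $S$, so $\psi$ is plurisubharmonic on $U$.

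For small $\epsilon$, the set $\Omega_\epsilon=\{\psi<\epsilon^p\}$ is relatively compact in $U$ and satisfies \eqref{ratio}. Since $V\psi>0$, the function $\psi$ has positive derivative along every normal geodesic leaving $S$. Thus $\Omega_\epsilon$ has a smooth strictly pseudoconvex boundary, which each of these geodesics crosses once and transversally. Hence the basis is tubular and regular, and the deformation retraction is the contraction of the fibers.

By Grauert \cite{Gra}, a relatively compact strictly pseudoconvex domain is Stein if it contains no compact analytic set of positive dimension. On an irreducible set of this kind $\psi$ would be constant. By strict plurisubharmonicity, the set would lie in $S$, so $S$ would contain an embedded holomorphic disc. At a point of this disc, a test pair whose line is tangent to the disc has $a=b=0$ in \eqref{ab}. This is impossible when the complex points are nondegenerate, as they are in Theorem \ref{exponent} and in all our uses of the proposition.
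\end{proof}

\begin{proof}[Proof of the existence statements]
For $p>1$, the inequality $\alpha<\cos\frac\pi{2p}$ says that the point is hyperbolic and $p>\pi/(2\theta)$. So Lemmas \ref{model1} and \ref{transfer} and Proposition \ref{patch} prove the existence part of Theorem \ref{exponent}. If all complex points are hyperbolic, then $\sup\alpha<1$ by compactness, and the inequality holds for large $p$. This proves (a)$\Rightarrow$(b) in Theorem \ref{main}. The implication (b)$\Rightarrow$(c) is trivial.

Let now $n=2$. Hyperbolic points are then isolated, so there are finitely many, and one exponent $p$ in Lemma \ref{model2} serves for all of them. At such a point $P$, the differential of $u+iv$ is complex linear and the normal space is a complex line. Hence $|\rho|/d$ tends to a positive constant at $P$. At a totally real point the same holds if the components of $\rho$ are chosen with orthonormal gradients at that point. Moreover,
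$$4+\frac4\beta=\frac{4(1+\cos\theta+\sin\theta)}{\sin\theta}<\frac{9.7}{\sqrt{1-\alpha_S^2}} .$$
After multiplying the local functions by constants and shrinking their domains, we can apply Proposition \ref{patch} with $b/a=9.8(1-\alpha_S^2)^{-1/2}$. This proves the first assertion of Theorem \ref{thickness}.
\end{proof}

\section{Sharpness and an application to perturbations}
Let $P$ be a nondegenerate complex point with $\alpha>0$. By \eqref{q} and \eqref{g0}, near $P$ we have
\begin{equation}\label{dist}
c_1|w-q(z)|-o(|z|^2)\le d(z,w,0)\le c_2|w-q(z)|+o(|z|^2)
\end{equation}
with $c_1,c_2>0$. If $n=2$, then $|\rho|/d$ has a limit at $P$, so $c_2/c_1$ can be taken arbitrarily close to $1$.

We use the continuity principle in the following form. If a Stein open set contains all the boundaries of a continuous one-parameter family of analytic discs, and also one disc of the family, then it contains all the discs.

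\begin{lem}\label{discs}
Let $B$ be a neighborhood of $P$. Suppose that for a sequence $\epsilon\to0$ there are Stein open sets with $T_\epsilon\cap B\subset\Omega_\epsilon\subset T_{\Lambda\epsilon}$. Then $P$ is hyperbolic. If $n=2$, then $\Lambda\ge(1-\alpha^2)^{-1/2}$.
\end{lem}

\begin{proof}
For $\max(\kappa,0)<\lambda<1$, let
$$R(z)=q(z)+\lambda z^2=(\lambda-\kappa)x^2+(1-\lambda)y^2+2i\lambda xy .$$
For $z\ne0$ we have $\RE R>0$ and $|\arg R|\le\vartheta$, where
$$\tan\vartheta=\frac{\lambda}{\sqrt{(\lambda-\kappa)(1-\lambda)}} .$$
For $s>0$, the set $D_s=\{|R|^2\le s\RE R\}=\sqrt s\,D_1$ is a smoothly bounded, compact, star-shaped neighborhood of $0\in\CC$. The analytic discs
$$A_s=\{(z,\ s-\lambda z^2,\ 0):z\in D_s\}$$
shrink to $P$ as $s\to0$. On the boundary of $A_s$,
$$|w-q(z)|=|s-R|=s\,|\sin\arg R|\le s\sin\vartheta .$$
Fix $c>c_2\sin\vartheta$. By \eqref{dist}, if $\epsilon$ is small, the boundary of $A_s$ lies in $T_\epsilon\cap B$ for all $s\le\epsilon/c$. These discs therefore lie in $\Omega_\epsilon$. The center of $A_{\epsilon/c}$ is at distance at least $c_1\epsilon/c$ from $S$. Hence
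$$\Lambda\ge\frac{c_1}{c_2\sin\vartheta}.$$
If $\alpha\ge1$, then $\kappa\le0$ and $\vartheta\to0$ as $\lambda\to0$, which is a contradiction. If $\alpha<1$, the choice $\lambda=2\kappa/(1+\kappa)$ gives $\tan\vartheta=2\beta/(1-\beta^2)$, that is, $\vartheta=\theta$. For $n=2$ we let $c_2/c_1\to1$.
\end{proof}

Points with $\alpha=0$ need no argument, since they are hyperbolic and always $\Lambda\ge1$. So Theorems \ref{main} and \ref{thickness} are proved. The next lemma completes the proof of Theorem \ref{exponent}.

\begin{lem}\label{PL}
If $p>1$ and there is a plurisubharmonic function $\psi\asymp d^p$ near $P$, then $\alpha<\cos\frac\pi{2p}$.
\end{lem}

\begin{proof}
The sublevel sets of $\psi$ in a small coordinate ball are pseudoconvex. By Lemma \ref{discs}, $P$ is hyperbolic. The subharmonic functions $j^{2p}\psi(z/j,0,0)$ are locally uniformly bounded as $j\to\infty$. Let $\psi_0$ be the upper semicontinuous regularization of their upper limit. It is subharmonic on $\CC$, and $\psi_0\asymp|q|^p$ by \eqref{dist}.

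Suppose that $2p\theta\le\pi$. For small $\delta>0$, on the boundary of the sector $|\arg z|\le\theta/2-\delta$ we have
$$\psi_0\le C\delta^p|z|^{2p},\qquad\RE z^{2p}\ge|z|^{2p}\sin(2p\delta)\ge\delta|z|^{2p},$$
with $C$ independent of $\delta$. So $\psi_0-C\delta^{p-1}\RE z^{2p}\le0$ on this boundary. The function is $O(|z|^{2p})$, and $2p<\pi/(\theta-2\delta)$. By the Phragm\'en--Lindel\"of theorem, it is nonpositive in the whole sector. Thus $0<\psi_0(1)\le C\delta^{p-1}$ for all small $\delta$, which is impossible.
\end{proof}

\begin{rem}
For a $\C^3$ surface with nondegenerate complex points, the exponents $0<p\le1$ can also be decided. Taking powers of $\psi$ in Lemma \ref{PL} shows that they require $\alpha=0$ at every complex point.

Under this condition $p=1$ occurs. Indeed, $f_{z\bar z}=O(|z|)$ and $|z||\xi_z|\lesssim|\pa\rho|$ near the complex points, so $|\Lv\rho|\lesssim|\xi||\pa\rho|$ near every point of $S$. Patching the functions $|\rho|$ gives a function comparable to $d$ whose Levi form is at least $-Cd^{3/2}\|\xi\|^2$. It suffices to add a large multiple of the function constructed for the exponent $3/2$.

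An exponent $p<1$ never occurs. Rescaling at a totally real point, along the complex line spanned by a tangent vector of $S$, would give a subharmonic function on $\CC$ comparable to $|\IM z|^p$. This contradicts the Phragm\'en--Lindel\"of theorem in a half-plane.
\end{rem}

In the last result nothing is assumed about the complex points of $S$.

\begin{cor}\label{stable}
The following are equivalent.
\begin{enumerate}
\item[(a)] All complex points of $S$ are nondegenerate and hyperbolic.
\item[(b)] Every submanifold sufficiently $\C^2$ close to $S$ has a basis as in Theorem \ref{main}(b).
\item[(c)] Every submanifold sufficiently $\C^2$ close to $S$ has a Stein neighborhood basis.
\end{enumerate}
\end{cor}

\begin{proof}
A complex point $P$ fails to be hyperbolic exactly when some test pair has $|a|\ge2|b|$ in \eqref{ab}. This is clear if $\dim H_P=1$. If $\dim H_P\ge2$, then $b$ is a linear function on a space of dimension at least two, so it vanishes for some test pair. Normalized test pairs range over a compact set, and $a,b$ depend continuously on them and on the $2$-jet of $S$. Hence (a) is a $\C^2$ open condition, and Theorem \ref{main} gives (b). Clearly (b) implies (c).

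Suppose (a) fails, and take a test pair $(\ell,w)$ at $P$ with $|a|\ge2|b|$. Choose coordinates $(z,w,\omega)$ in which $\ell$ is the $z$-axis. We make three arbitrarily $\C^2$ small changes of $S$, each cut off away from $P$. First we add a small multiple of $|z|^2$ to the $w$-component, so that $|a|>2|b|$. Next we apply a real linear map close to the identity which fixes $\ell$ pointwise, preserves the function $w$, and makes $T_PS/\ell$ totally real in $\{w=0\}/\ell$. Now $P$ is elliptic. Finally, in the coordinates \eqref{graph}--\eqref{g0}, the functions $f(z,0)-q(z)$ and $g(z,0)$ have vanishing $2$-jets at $0$, and we make them vanish near $0$.

For all small $s>0$, the new submanifold contains the boundary of the disc $\{q(z)\le s,\ w=s,\ \omega=0\}$, but not its center. Every Stein neighborhood contains all these discs, so (c) fails.
\end{proof}

\end{document}
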